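\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\Bes}{B_{\infty,1}^1}
\newcommand{\ri}{{\rm i}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Noncommuting self-adjoint operators and Cauchy's formula]
{Functions of noncommuting self-adjoint operators and Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent{\bf Abstract.}
Aleksandrov, Nazarov and Peller proved that for $f$ in the Besov class
$\Bes(\R^2)$ the map $(A,B)\mapsto f(A,B)$ on pairs of self-adjoint operators
is Lipschitz in the trace norm. We deduce this theorem, with an explicit
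constant, from Cauchy's formula in a strip and the Cauchy--Schwarz inequality.
The estimate requires neither triple operator integrals nor Haagerup tensor
products.

\medskip

\begin{center}
{\bf Fonctions d'op\'erateurs auto-adjoints non commutants et formule de Cauchy}
\end{center}

\medskip

\noindent{\bf R\'esum\'e.}
Aleksandrov, Nazarov et Peller ont montr\'e que, pour $f\in\Bes(\R^2)$,
l'application $(A,B)\mapsto f(A,B)$ est lipschitzienne en norme trace. Nous
d\'eduisons ce th\'eor\`eme, avec une constante explicite, de la formule de
Cauchy dans une bande et de l'in\'egalit\'e de Cauchy--Schwarz.
\par}

\section{\bf Introduction}

Farforovskaya \cite{F} found that for a Lipschitz function $f$ and
self-adjoint operators $A_1$, $A_2$ whose difference is in the trace class
$\bS_1$, the operator $f(A_1)-f(A_2)$ can lie outside $\bS_1$. Peller
\cite{Pe1} proved that this does not happen if $f\in\Bes(\R)$. His theorem was
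carried over to normal operators in \cite{APPS} and to commuting tuples in
\cite{NP}.

Noncommuting pairs were treated by Aleksandrov, Nazarov and Peller. The main
theorem of \cite{ANP1} says that for $f\in\Bes(\R^2)$ the map
$(A,B)\mapsto f(A,B)$ is Lipschitz in the trace norm. The proof, given in full
in \cite{ANP2}, starts from triple operator integrals over Haagerup tensor
products \cite{JTT} and defines two further kinds of such integrals by duality.
It then expands the divided differences of $f$ in double sampling series,
bounds the coefficient matrices as operators on $\ell^2$, and identifies the
resulting integrals with the increments of $f(A,B)$. The later papers
\cite{AP} and \cite{Pe3} rest on the same construction, and we know of no
proof that avoids it.

This note gives a proof that uses none of these steps. The closest earlier
argument is the proof of Peller's one-variable theorem by Frank and Pushnitski
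\cite[Theorem 2.2]{FP}. They combine Dynkin's description of Besov classes by
almost analytic extensions with a resolvent estimate, which is our Lemma
\ref{res}. We add two observations. First, their estimate gives {\it absolute}
convergence in $\bS_1$, so the integrand can be multiplied by any bounded
operator function, whether or not it commutes with the resolvents. This takes
care of the second operator. Second, for a single Littlewood--Paley piece of
$f$, Cauchy's formula can replace Dynkin's theorem.

The proof occupies \S\,2. In \S\,3 we pass to unbounded operators. For
completeness, \S\,4 contains a short form of the counterexample of \cite{ANP1}
for the operator norm. We first fix the definitions.

For self-adjoint operators $A$ and $B$ on a Hilbert space $\mathcal H$, the
operator $f(A,B)$ is the double operator integral
$\iint f(x,y)\,dE_A(x)\,dE_B(y)$. Apart from linearity in $f$, we need only the
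standard rule for computing it (see \cite{BS}, \cite{Pe2}). Let $\nu$ be a
finite complex measure and let $\varphi_t(x)$, $\psi_t(y)$ be bounded jointly
measurable functions, where $x$ and $y$ range over the spectra of $A$ and $B$.
Then
\begin{equation}\label{rule}
f(x,y)=\int\varphi_t(x)\psi_t(y)\,d\nu(t)
\quad\Longrightarrow\quad
f(A,B)=\int\varphi_t(A)\psi_t(B)\,d\nu(t),
\end{equation}
the last integral being a weak one. If both spectra lie in $[a,b]$ and
$f\in C^1(\R^2)$, the rule applies to
$f(x,y)=f(a,y)+\int_a^b\chi_{(t,b]}(x)\,\partial_xf(t,y)\,dt$. Hence $f(A,B)$
is defined and
\begin{equation}\label{C1}
\|f(A,B)\|\le\max_{[a,b]^2}|f|+(b-a)\max_{[a,b]^2}|\partial_xf|.
\end{equation}

Let $\E_\sigma$ be the space of bounded functions on $\R^2$ whose Fourier
transforms vanish outside the disc $|\xi|\le\sigma$. By the classical
Paley--Wiener--Schwartz theorem for bounded functions
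\cite[Theorem 7.23 and Exercise 7.15]{R}, each $g\in\E_\sigma$ extends to an
entire function, and
\begin{equation}\label{PW}
|g(z,y)|,\ |g(x,z)|\le e^{\sigma|\im z|}\|g\|_\infty,
\qquad x,y\in\R,\quad z\in\C.
\end{equation}
By Cauchy's inequality, the $z$-derivatives of these two functions are bounded
on horizontal strips, uniformly in $x$ and $y$, and
$|\partial_xg|,|\partial_yg|\le e\sigma\|g\|_\infty$ on $\R^2$.

Fix a smooth function $w\ge0$ supported in $[1/2,2]$ such that
$\sum_{n\in\Z}w(2^{-n}s)=1$ for $s>0$. For a tempered distribution $f$ on
$\R^2$, define $f_n$ by $\hat f_n(\xi)=w(2^{-n}|\xi|)\hat f(\xi)$. As in
\cite{ANP2}, the class $\Bes(\R^2)$ consists of those $f$ for which
$$
\|f\|_{\Bes}=\sum_{n\in\Z}2^n\|f_n\|_\infty<\infty
\qquad\text{and}\qquad\nabla f=\sum_{n\in\Z}\nabla f_n.
$$
This is the homogeneous class, into which the inhomogeneous one embeds
continuously. Since $f_n\in\E_{2^{n+1}}$, the series of gradients converges
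uniformly. Therefore $f\in C^1(\R^2)$ and
\begin{equation}\label{LP}
f=f(0,0)+\sum_{n\in\Z}\big(f_n-f_n(0,0)\big),
\end{equation}
with convergence in $C^1$ on every square.

\section{\bf Lipschitz type estimates in the trace norm via Cauchy's formula}

Put $R_A(z)=(zI-A)^{-1}$. For $h>0$, let $\Gamma_h$ be the positively oriented
boundary of the strip $|\im z|<h$. It consists of two horizontal lines, and
\begin{equation}\label{poisson}
\int_{\Gamma_h}\frac{|dz|}{|z-x|^2}=\frac{2\pi}h,\qquad x\in\R.
\end{equation}

\begin{lem}[cf.\ \cite{FP}]\label{res}
If $A_1$ and $A_2$ are self-adjoint, possibly unbounded, and $V\in\bS_1$, then
$$
\int_{\Gamma_h}\|R_{A_1}(z)VR_{A_2}(z)\|_{\bS_1}\,|dz|
\le\frac{2\pi}h\|V\|_{\bS_1}.
$$
\end{lem}

\begin{proof}
Let $A$ be self-adjoint and $u\in\mathcal H$. Integrating \eqref{poisson}
against the measure $(E_A(\cdot)u,u)$, we get
$\int_{\Gamma_h}\|R_A(z)u\|^2|dz|=2\pi h^{-1}\|u\|^2$. Sum this over the
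columns $u$ of a Hilbert--Schmidt operator $X$, and also over those of $X^*$.
Since $(XR_A(z))^*=R_A(\bar z)X^*$, the result is
\begin{equation}\label{HS}
\int_{\Gamma_h}\|R_A(z)X\|_{\bS_2}^2|dz|
=\int_{\Gamma_h}\|XR_A(z)\|_{\bS_2}^2|dz|=\frac{2\pi}h\|X\|_{\bS_2}^2.
\end{equation}
Now write $V=XY$ with $\|X\|_{\bS_2}^2=\|Y\|_{\bS_2}^2=\|V\|_{\bS_1}$. The
integrand in the lemma is at most
$\|R_{A_1}(z)X\|_{\bS_2}\|YR_{A_2}(z)\|_{\bS_2}$, and the Cauchy--Schwarz
inequality completes the proof.
\end{proof}

For $g\in\E_\sigma$ and fixed $z\in\C$, the operators $g(z,B)$ and $g(A,z)$
are ordinary functions of one self-adjoint operator. They are norm continuous
in $z$, and by \eqref{PW},
\begin{equation}\label{coef}
\|g(z,B)\|,\ \|g(A,z)\|\le e\|g\|_\infty,\qquad|\im z|\le1/\sigma.
\end{equation}

\begin{thm}\label{band}
Let $g\in\E_\sigma$ and let $A,A_1,A_2,B,B_1,B_2$ be bounded self-adjoint
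operators with $A_1-A_2\in\bS_1$ and $B_1-B_2\in\bS_1$. Then
\begin{align}
g(A_1,B)-g(A_2,B)&=\frac1{2\pi\ri}\int_{\Gamma_{1/\sigma}}
R_{A_1}(z)(A_1-A_2)R_{A_2}(z)\,g(z,B)\,dz,\label{dA}\\
g(A,B_1)-g(A,B_2)&=\frac1{2\pi\ri}\int_{\Gamma_{1/\sigma}}
g(A,z)\,R_{B_1}(z)(B_1-B_2)R_{B_2}(z)\,dz.\label{dB}
\end{align}
The trace norms of these operators are at most
$e\sigma\|g\|_\infty\|A_1-A_2\|_{\bS_1}$ and
$e\sigma\|g\|_\infty\|B_1-B_2\|_{\bS_1}$, respectively.
\end{thm}

\begin{proof}
Let $\Pi$ be the rectangle $|\re z|<L$, $|\im z|<1/\sigma$, where
$L>\max_j\|A_j\|$. Cauchy's formula for $g(\cdot,y)$ and rule \eqref{rule} give
$$
g(A_j,B)=\frac1{2\pi\ri}\int_{\partial\Pi}R_{A_j}(z)\,g(z,B)\,dz,
\qquad j=1,2.
$$
Subtract these equalities and use the resolvent identity
$R_{A_1}-R_{A_2}=R_{A_1}(A_1-A_2)R_{A_2}$. By \eqref{coef}, the norm of the
new integrand is $O(|z|^{-2})$ as $z\to\infty$ in the closed strip. Letting
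$L\to\infty$, we obtain \eqref{dA}. Cauchy's formula for $g(x,\cdot)$ gives
\eqref{dB} in the same way.

Both integrands are continuous $\bS_1$-valued functions. By \eqref{coef} and
Lemma \ref{res}, the integral in \eqref{dA} converges absolutely in $\bS_1$,
and
$$
\|g(A_1,B)-g(A_2,B)\|_{\bS_1}
\le\frac1{2\pi}\cdot2\pi\sigma\|A_1-A_2\|_{\bS_1}\cdot e\|g\|_\infty.
$$
The same two bounds apply to \eqref{dB}.
\end{proof}

Summation over the pieces $f_n$ now gives the theorem of Aleksandrov, Nazarov
and Peller.

\begin{thm}\label{main}
Suppose that $f\in\Bes(\R^2)$ and that $A_1,A_2,B_1,B_2$ are bounded
self-adjoint operators with $A_1-A_2\in\bS_1$ and $B_1-B_2\in\bS_1$. Then
\begin{equation}\label{lip}
\|f(A_1,B_1)-f(A_2,B_2)\|_{\bS_1}
\le2e\|f\|_{\Bes}\big(\|A_1-A_2\|_{\bS_1}+\|B_1-B_2\|_{\bS_1}\big).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{LP} and \eqref{C1},
$$
f(A_1,B_1)-f(A_2,B_2)=\sum_{n\in\Z}\big(f_n(A_1,B_1)-f_n(A_2,B_2)\big)
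$$
in the operator norm. In the $n$th term add and subtract $f_n(A_2,B_1)$, and
apply Theorem \ref{band} with $\sigma=2^{n+1}$. The trace norm of this term is
at most
$e\,2^{n+1}\|f_n\|_\infty(\|A_1-A_2\|_{\bS_1}+\|B_1-B_2\|_{\bS_1})$.
So the series converges absolutely in $\bS_1$, and \eqref{lip} follows.
\end{proof}

{\bf Remark.} The extension to the Schatten classes $\bS_p$, $1\le p\le2$,
obtained in \cite{ANP2} follows with the same constant. Replace $A_1-A_2$ in
\eqref{dA} and $B_1-B_2$ in \eqref{dB} by an arbitrary $V\in\bS_2$, and regard
the right-hand sides as linear maps of $V$. If the integrands are multiplied
by $Q\in\bS_2$, their traces are bounded in modulus by
$$
e\|g\|_\infty\|QR_{A_1}(z)\|_{\bS_2}\|VR_{A_2}(z)\|_{\bS_2}
\quad\text{and}\quad
e\|g\|_\infty\|R_{B_2}(z)Q\|_{\bS_2}\|R_{B_1}(z)V\|_{\bS_2}.
$$
By \eqref{HS}, both maps have norm at most $e\sigma\|g\|_\infty$ on $\bS_2$.
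The same bound holds on $\bS_1$ by Lemma \ref{res}, and hence on $\bS_p$ by
complex interpolation. One then sums over $n$ as before.

\section{\bf Lipschitz type estimates for unbounded operators}

Let $f\in\Bes(\R^2)$ and let $A_1,A_2,B_1,B_2$ be arbitrary self-adjoint
operators. In this generality \cite{ANP1} defines only the difference
$f(A_1,B_1)-f(A_2,B_2)$, by means of an integral formula for it. We do the
same. Put $\Lambda_n=\Gamma_{2^{-n-1}}$ and, for $V\in\bS_1$,
\begin{align*}
D_1(V)&=\sum_{n\in\Z}\frac1{2\pi\ri}\int_{\Lambda_n}
R_{A_1}(z)VR_{A_2}(z)\,f_n(z,B_1)\,dz,\\
D_2(V)&=\sum_{n\in\Z}\frac1{2\pi\ri}\int_{\Lambda_n}
f_n(A_2,z)\,R_{B_1}(z)VR_{B_2}(z)\,dz.
\end{align*}
Neither Lemma \ref{res} nor \eqref{coef} requires bounded operators. Hence the
integrals and series converge absolutely in $\bS_1$, and
$\|D_j(V)\|_{\bS_1}\le2e\|f\|_{\Bes}\|V\|_{\bS_1}$. This proves the following
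statement.

\begin{thm}\label{unb}
If $A_1-A_2\in\bS_1$ and $B_1-B_2\in\bS_1$, then inequality \eqref{lip} holds
with $f(A_1,B_1)-f(A_2,B_2)$ understood as $D_1(A_1-A_2)+D_2(B_1-B_2)$.
\end{thm}

For bounded operators this is the actual difference, by \S\,2. Let us check
that in all cases it is the operator defined in \cite{ANP1}. The check amounts
to an expansion in an orthonormal basis and plays no part in the estimate.

\medskip

{\bf Comparison of the definitions.} Let
$\Psi(x_1,x_2,y)=(f(x_1,y)-f(x_2,y))/(x_1-x_2)$, with the value
$\partial_xf(x_1,y)$ if $x_1=x_2$. In \cite{ANP1} one takes a representation
\begin{equation}\label{rep}
\Psi(x_1,x_2,y)=\sum_{j,k\ge0}\alpha_j(x_1)\beta_k(x_2)\gamma_{jk}(y)
\end{equation}
in which the sequences $\{\alpha_j(x)\}$, $\{\beta_k(x)\}$ are uniformly
bounded in $\ell^2$ and the matrices $\{\gamma_{jk}(y)\}$ are uniformly bounded
on $\ell^2$. The counterpart of $D_1(V)$ is the operator $W\in\bS_1$ such that
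\begin{equation}\label{W}
\trace(WQ)=\trace\Big(\Big(\sum_{j,k\ge0}
\beta_k(A_2)\gamma_{jk}(B_1)Q\alpha_j(A_1)\Big)V\Big)
\end{equation}
for all compact $Q$. The double sum is the weak limit of rectangular partial
sums and does not depend on the choice of \eqref{rep}; see \cite{JTT} or
\cite[\S\,3]{ANP2}. We have to show that $W=D_1(V)$.

We may assume that $f$ is not constant. On the union of the disjoint contours
$\Lambda_n$ with $f_n\ne0$, define a measure $\mu$ and a function $G$ by
$$
d\mu(z)=\frac{\|f_n\|_\infty}{2\pi}|dz|,\qquad
G(z,y)\,d\mu(z)=\frac{f_n(z,y)}{2\pi\ri}\,dz,\qquad z\in\Lambda_n.
$$
Then $|G|\le e$. By \eqref{poisson}, the functions $r_x(z)=(z-x)^{-1}$ satisfy
$\|r_x\|_{L^2(\mu)}^2=2\|f\|_{\Bes}$ for all $x\in\R$. The residue theorem and
\eqref{LP} give
$\Psi(x_1,x_2,y)=\int r_{x_1}r_{x_2}G(\cdot,y)\,d\mu$.
Choose an orthonormal basis $\{\omega_j\}_{j\ge0}$ of $L^2(\mu)$ consisting of
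real functions. Expanding $r_{x_1}$ and $r_{x_2}$ in it, we obtain \eqref{rep}
with
$$
\alpha_j(x)=\beta_j(x)=\int r_x\omega_j\,d\mu,\qquad
\gamma_{jk}(y)=\int G(\cdot,y)\,\omega_j\omega_k\,d\mu.
$$
Here $\sum_j|\alpha_j(x)|^2=2\|f\|_{\Bes}$. The matrix $\{\gamma_{jk}(y)\}$
represents multiplication by $G(\cdot,y)$, so its norm is at most $e$.

For $u\in\mathcal H$, the spectral theorem and dominated convergence give
$$
\int\Big\|R_{A_1}(z)u-\sum_{j\le N}\omega_j(z)\alpha_j(A_1)u\Big\|^2d\mu(z)
=\int_\R\sum_{j>N}|\alpha_j(x)|^2\,d(E_{A_1}(x)u,u)\to0.
$$
Likewise $\sum_k\omega_k(z)\alpha_k(A_2)^*v$ converges to $R_{A_2}(z)^*v$ in
$L^2(\mu;\mathcal H)$. Thus for $V=(\cdot,v)u$ the right-hand side of
\eqref{W} equals
$$
\sum_{j,k\ge0}\big(\gamma_{jk}(B_1)Q\alpha_j(A_1)u,\alpha_k(A_2)^*v\big)
=\int\big(G(z,B_1)QR_{A_1}(z)u,R_{A_2}(z)^*v\big)\,d\mu(z),
$$
and this is $\trace(D_1(V)Q)$. By linearity and continuity in $V$, we have
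$W=D_1(V)$ for all $V\in\bS_1$.

For $D_2$, define $G(x,z)$ and $\gamma_{jk}(x)$ in the same way from
$f_n(x,z)$. The sum that replaces the one in \eqref{W} is then
$\sum\alpha_k(B_2)Q\gamma_{jk}(A_2)\alpha_j(B_1)$. The computation is the same,
with $B_1$, $B_2$, $QG(A_2,z)$ in place of $A_1$, $A_2$, $G(z,B_1)Q$. \qed

\section{\bf Failure of Lipschitz type estimates in the operator norm}

It was also shown in \cite{ANP1} that Theorem \ref{main} has no analogue for
the operator norm. The example below is a variant of those in
\cite[\S\,3]{ANP1} and \cite[\S\,8]{ANP2}, arranged so that one function serves
in all dimensions.

\begin{thm}
There is a bounded function $f$ with Fourier transform supported in
$[-1,1]^2$, and so of class $\Bes(\R^2)$, that has the following property. For
every $N$ there are self-adjoint operators $A_1,A_2,B$ on $\C^N$ such that
$$
\|A_1-A_2\|=2\pi\qquad\text{and}\qquad\|f(A_1,B)-f(A_2,B)\|\ge\sqrt N.
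$$
\end{thm}

{\bf Construction.} The function $\varphi(x)=2(1-\cos x)/x^2$ equals $1$ at
$0$ and vanishes at the other points of $2\pi\Z$. Its Fourier transform is
supported in $[-1,1]$. Let $\{\theta_j\}_{j\ge1}$ enumerate the rational
numbers in $[0,1)$, and put
$$
f(x,y)=\sum_{j\ge1}\varphi(x-4\pi j)\,e^{\ri\theta_jy}.
$$
The partial sums are uniformly bounded and converge locally uniformly. So $f$
is bounded and $\hat f$ is supported in $[-1,1]^2$. Moreover,
$f(4\pi j,y)=e^{\ri\theta_jy}$ and $f(4\pi j+2\pi,y)=0$.

Let $u_0,\dots,u_{N-1}$ be an orthonormal basis of $\C^N$, let $P_k$ be the
orthogonal projection onto $\C u_k$, and let $S$ be the cyclic shift
$u_k\mapsto u_{k+1}$. Choose a self-adjoint $B$ with $e^{\ri B/N}=S$, and
choose indices $j_k$ with $\theta_{j_k}=k/N$. For
$A_1=\sum_{k=0}^{N-1}4\pi j_kP_k$ and $A_2=A_1+2\pi I$ we get
$$
f(A_1,B)=\sum_{k=0}^{N-1}P_kS^k,\qquad f(A_2,B)=0.
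$$
The first operator maps $u_0$ to $u_0+\dots+u_{N-1}$, a vector of norm
$\sqrt N$. \qed

\medskip

{\bf Remark.} Since $\|A_1-A_2\|_{\bS_p}=2\pi N^{1/p}$, the example also
excludes Lipschitz type estimates in $\bS_p$ for $p>2$, as was first shown in
\cite{ANP2}.

\end{document}
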